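\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal D_0}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\uphi}{\underline{\varphi}}

\begin{document}

\title{A short proof of the $C^{1,1}$ estimate for geodesics\\
of generalised complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghosh, Jin, Wang and Xu on the
existence, uniqueness and $C^{1,1}$ regularity of geodesics for generalised
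complex Hessian equations defined by right-Noetherian polynomials. The main
step is a semiconcavity estimate for the partial Legendre transform in all of
its variables at once. It replaces the three separate estimates for the
complex, mixed and real Hessians. We prove it by turning the extremal direction
with an infinitesimal unitary map, after which concavity disposes of the third
order terms without any division into cases. No blow-up argument, Liouville
theorem or pluripotential theory is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The space of K\"ahler potentials carries a Riemannian metric introduced by
Mabuchi \cite{Mab}. Semmes \cite{Sem} and Donaldson \cite{Don} recognised its
geodesic equation as a homogeneous complex Monge--Amp\`ere equation. X.~Chen
\cite{Chen} found solutions with bounded complex Hessian, and Chu, Tosatti and
Weinkove \cite{CTW} bounded the real Hessian. By Darvas and Lempert \cite{DL},
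solutions need not be $C^2$. The theory has recently been extended to other
operators. G.~Chen, Ghosh and Nie \cite{CGN} treated generalised
Monge--Amp\`ere operators and Jin \cite{Jin} the $k$-Hessian operator. Ghosh,
Jin, Wang and Xu \cite{GJWX} obtained $C^{1,1}$ geodesics for every
right-Noetherian polynomial of degree at most the dimension. In this paper we
give a simpler proof of their theorem.

Fix a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ and a smooth closed
real $(1,1)$-form $\chi$, and write $\chi_\varphi=\chi+\ddc\varphi$. We identify
real $(1,1)$-forms with their Hermitian matrices in a unitary frame. Let
\[
 f(x)=\sum_{k=0}^d c_k\binom nk x^k,\qquad g(A)=\sum_{k=0}^d c_k\sigma_k(A),
 \qquad c_d>0,\quad 1\le d\le n .
\]
The polynomial $f$ is \emph{right-Noetherian} if $f,f',\dots,f^{(d-1)}$ all have
real roots and their largest real roots satisfy
$r(f)\ge r(f')\ge\dots\ge r(f^{(d-1)})$. Let $\Upsilon$ be the component of
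$\{g>0\}$ containing the large positive multiples of the identity, and put
\[
 \mathcal H=\{\varphi\in C^\infty(X,\RR):\chi_\varphi\in\Upsilon\text{ on }X\}.
\]
For the metric $\int_X\psi_1\psi_2\,g(\chi_\varphi)\,\omega^n$ on $\mathcal H$,
the geodesic equation is
\begin{equation}\label{geo}
 \varphi_{tt}\,g(\chi_\varphi)\,\omega^n
 -\sqrt{-1}\partial\varphi_t\wedge\bar\partial\varphi_t\wedge
 \sum_{k=1}^d kc_k\binom nk\chi_\varphi^{k-1}\wedge\omega^{n-k}=0 .
\end{equation}

With $t=\log|z_0|$, a path of potentials is an $S^1$-invariant function on
$\cX=X\times\{1<|z_0|<e\}$. In the coordinate $\log z_0$, the sum of $\chi$ and
the complex Hessian of $\varphi$ on $\cX$ is
\[
 H_\varphi=\begin{pmatrix}a&b^*\\ b&A\end{pmatrix},\qquad
 a=\tfrac14\varphi_{tt},\quad b=\tfrac12\partial\varphi_t,\quad A=\chi_\varphi .
\]
For a Hermitian matrix $H$ with these blocks, set
\[
 P_0(H)=a\,g(A)-b^*Dg(A)\,b,\qquad \cD=\{H:A\in\Upsilon,\ P_0(H)>0\}.
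\]
Differentiating the identity
$g(\alpha)\omega^n=\sum c_k\binom nk\alpha^k\wedge\omega^{n-k}$ in $\alpha$ shows
that the left side of \eqref{geo} is $4P_0(H_\varphi)\omega^n$. As in
\cite{GJWX}, an \emph{$\eps$-geodesic} from $\varphi_0$ to $\varphi_1$ is a smooth
$S^1$-invariant function on $\overline\cX$ with
\begin{equation}\label{epsgeo}
 a^{d-1}P_0(H_\varphi)=\eps,\qquad H_\varphi\in\cD,\qquad
 \varphi(\cdot,j)=\varphi_j\quad(j=0,1).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{GJWX}}]\label{main}
Suppose that $f$ is right-Noetherian and $\varphi_0,\varphi_1\in\mathcal H$.
There are $\eps_0,C>0$ with the following properties.
\begin{enumerate}
\item For $0<\eps\le\eps_0$ there is a unique $\eps$-geodesic $\varphi_\eps$ from
$\varphi_0$ to $\varphi_1$. It obeys
\[
 \|\varphi_\eps\|_{C^1(\overline\cX)}
 +\|\nabla_\cX^2\varphi_\eps\|_{L^\infty(\overline\cX)}\le C,
\]
where $\nabla^2_\cX$ is the full real Hessian. If $\eps_1\le\eps_2$, then
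$\varphi_{\eps_1}\ge\varphi_{\eps_2}$.
\item Exactly one $S^1$-invariant $\varphi\in C^{1,1}(\overline\cX)$ has boundary
values $\varphi_0,\varphi_1$ and satisfies $H_\varphi\in\overline{\cD}$ and
\eqref{geo} almost everywhere. As $\eps\to0$, $\varphi_\eps\to\varphi$ in
$C^{1,\alpha}(\overline\cX)$ for every $\alpha\in(0,1)$.
\end{enumerate}
\end{thm}

The difficulty lies in the uniform Hessian bound. The proofs in \cite{GJWX,Jin}
pass to the partial Legendre transform $\psi(x,p)$ of $\varphi$ in $t$, and apply
the maximum principle to three different second order quantities. In
\cite{GJWX}, the complex Hessian of $\psi$ is bounded in terms of the gradient by
the method of Hou--Ma--Wu \cite{HMW} and Sz\'ekelyhidi \cite{Sze}. The gradient is
bounded by a blow-up argument and the Liouville theorem of Dinew--Ko\l odziej
\cite{DK}. A second test function controls $|\partial\psi_p|^2/(-\psi_{pp})$. A
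third, taken from Chu--McCleerey \cite{CM}, controls the real Hessian. Each of the
three requires a splitting of the indices according to the size of the
coefficients of the linearised operator.

We replace all three by Proposition~\ref{key}, which rests on two observations.
First, all three bounds follow from an upper bound for the real Hessian of $\psi$
in the variables $(x,p)$ together, and on the boundary this upper bound is
immediate. Second, at the maximum point we are free to choose how the extremal
vector $V$ is extended. We extend it by an infinitesimal unitary rotation, chosen
so that $|V|^2$ varies like the weight in the test function. Since the equation
is unitarily invariant, the third order terms created by the rotation are exactly
those that concavity controls. The resulting bound is quadratic in the gradient,
and any modulus of continuity then bounds the gradient by Taylor's formula.

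Several ingredients come from earlier work. From \cite{GJWX,Jin} we keep the
regularisation, the Schur complement, the lower barrier and the Legendre
transform. We also follow \cite{GJWX} in the outline of the boundary and
$\varphi_{tt}$ estimates, in the continuity path, and in the perturbation used for
uniqueness. Differentiating an invariant equation along rotations is a classical
device in flat space \cite{CNS,ITW}, and is closely related to Krylov's
quasiderivatives \cite{Kry2}; see \cite{GMYZ} for a recent use of linear
symmetries in real Hessian estimates on domains in $\mathbb C^n$. The idea of
avoiding blow-up through a modulus of continuity, and the logarithmic penalty that
produces one, are due to Chu and Liu \cite{CL}. They combine the penalty with a
stability estimate, whereas here a comparison with doubled variables, as in
\cite{AFS}, is enough. Other recent approaches to the gradient estimate on closed
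manifolds are \cite{GS,HZZ}. The results we quote are the concavity of $g^{1/d}$,
which is also the starting point of \cite{GJWX}, standard uniformly elliptic
theory, and Bony's maximum principle.

Sections~\ref{s:pre} and~\ref{s:eq} recall the properties of $\Upsilon$ and put
\eqref{epsgeo} in concave form. Section~\ref{s:est} contains all the estimates.
We construct $\eps$-geodesics in Section~\ref{s:ex}, pass to the limit in
Section~\ref{s:lim}, and prove uniqueness in Section~\ref{s:un}.
Section~\ref{s:pf} assembles the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{s:pre}

We use the following algebraic result. For $d=n$ the convexity statement goes back
to Lin \cite{Lin}.

\begin{thm}[Fang--Ma {\cite[Definition 1.1, Theorems 1.3 and 1.4]{FM}}]\label{FMthm}
If $f$ is right-Noetherian, then $\{\lambda\in\RR^n:g(\lambda)>0\}$ has a unique
component $\mathcal C$ with $\mathcal C+[0,\infty)^n\subset\mathcal C$. This
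component is convex. On it, every $\partial g/\partial\lambda_i$ is positive and
$g^{1/d}$ is concave.
\end{thm}

By uniqueness $\mathcal C$ is symmetric, and $\Upsilon$ is the set of Hermitian
matrices with eigenvalues in $\mathcal C$. Put $F=g^{1/d}$.

\begin{lem}\label{cone}
The set $\Upsilon$ is open, convex and stable under adding nonnegative matrices.
On $\Upsilon$, the function $F$ is smooth, concave and unitarily invariant, and
$DF>0$. It vanishes on $\partial\Upsilon$. Finally, $\tr A>n\,r(f)$ for
$A\in\Upsilon$.
\end{lem}

\begin{proof}
The diagonal of a Hermitian matrix in any unitary basis is a convex combination of
permutations of its eigenvalues. Applying this to $A$ and $B$ in a basis that
diagonalises $(1-s)A+sB$, we transfer convexity and concavity from $\mathcal C$
to $\Upsilon$. Eigenvalues increase when a nonnegative matrix is added, and at a
diagonal matrix $Dg$ is diagonal with entries $\partial g/\partial\lambda_i$. On
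the boundary of a component of $\{g>0\}$ we have $g=0$. If $A\in\Upsilon$,
averaging over permutations of the eigenvalues gives $(\tr A/n)I\in\Upsilon$.
Hence $f(s)=g(sI)>0$ for all $s\ge\tr A/n$, which proves the last assertion.
\end{proof}

\section{The geodesic equation}\label{s:eq}

For a block matrix $H$ with $a>0$, let $S=A-bb^*/a$.

\begin{lem}\label{schur}
We have $\cD=\{H:a>0,\ S\in\Upsilon\}$, and $P_0=a\,g(S)$ on $\cD$. The set $\cD$
is open, convex and stable under adding nonnegative matrices. The function
\[
 G(H)=\log\bigl(aF(S)\bigr)
\]
is concave on $\cD$, with $DG>0$. Moreover
$\partial\cD=\overline{\cD}\cap\{P_0=0\}$.
\end{lem}

\begin{proof}
In a basis whose first vector is parallel to $b$, only one entry of $A-sbb^*$
depends on $s$. So $g(A-sbb^*)$ is affine in $s$, and $P_0=a\,g(S)$ whenever
$a>0$. If $H\in\cD$, then $a>0$ and $g$ is positive on the segment from $A$ to
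$S$, so $S\in\Upsilon$. The converse follows from $A\ge S$.

Next, $\xi^*S\xi$ is the minimum of the form $H$ on the vectors $(c,\xi)$,
$c\in\mathbb C$. Thus $S$ is a concave and nondecreasing function of $H$, and
Lemma~\ref{cone} gives the stated properties of $\cD$ and the concavity of $G$.
For a variation $B$ of $H$ we have $DG[B]=B_{00}/a+D\log F(S)[B']$, where $B'$ is
the restriction of $B$ to the minimising vectors $(-b^*\xi/a,\xi)$. These vectors
and $(1,0)$ span $\mathbb C^{n+1}$, so $DG>0$.

On $\overline{\cD}$ we have $a\ge0$, $A\in\overline\Upsilon$, $Dg(A)\ge0$ and
$P_0\ge0$. If $P_0>0$ at such a point, then $g(A)>0$, so $A\in\Upsilon$ and
$H\in\cD$.
\end{proof}

The equation in \eqref{epsgeo} therefore reads
\begin{equation}\label{Geq}
 aF(S)=\eps^{1/d},\qquad\text{that is,}\qquad G(H_\varphi)=\tfrac1d\log\eps .
\end{equation}

\section{Hessian estimate for $\eps$-geodesics}\label{s:est}

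In this section $\varphi$ is an $\eps$-geodesic with $0<\eps<1$, viewed as a
function on $X\times[0,1]$. Fix $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
 \chi_{\varphi_j}-2\eta I\in\Upsilon,\qquad
 F(\chi_{\varphi_j}-2\eta I)\ge\eta\qquad(j=0,1).
\end{equation}
The constants $C$ and $\eps_0$ depend only on $(X,\omega)$, $f$, $\eta$ and bounds
for $\|\chi\|_{C^2}$ and $\|\varphi_j\|_{C^4}$.

It is convenient to use real notation. Let $J$ be the complex structure, and
identify a real $(1,1)$-form $\alpha$ with the $J$-invariant symmetric form
$\alpha(\cdot,J\cdot)$. Then $\omega$ is the metric $\langle\cdot,\cdot\rangle$,
and $\ddc u$ is the $J$-invariant part of $\nabla^2u$. Here and below $\nabla$ is
the Levi-Civita connection of $X$.

\subsection{$C^0$ estimate and modulus of continuity}

Let $\uphi=(1-t)\varphi_0+t\varphi_1-Mt(1-t)$. The blocks of $H_{\uphi}-\eta I$
have $a=M/2-\eta$ and $b=\partial(\varphi_1-\varphi_0)/2$. Fix $M$ so large that
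$a\ge1/\eta$ and $|b|^2\le\eta a$. The corresponding $S$ is then at least
$(1-t)\chi_{\varphi_0}+t\chi_{\varphi_1}-2\eta I$, so \eqref{eta} gives
\begin{equation}\label{sub}
 H_{\uphi}-\eta I\in\cD,\qquad G(H_{\uphi}-\eta I)\ge0>\tfrac1d\log\eps .
\end{equation}

\begin{lem}\label{c0}
We have $|\varphi|+|\varphi_t|\le C$. If $\varphi'$ is an $\eps'$-geodesic with
the same endpoints and $\eps\le\eps'<1$, then $\varphi'\le\varphi$.
\end{lem}

\begin{proof}
For $0<\theta\le1$ let $u=(1-\theta)\varphi'+\theta\uphi$. By concavity and
\eqref{sub}, $G(H_u)>G(H_\varphi)$. At an interior maximum of $u-\varphi$ we would
have $H_u\le H_\varphi$, which is impossible. So $u\le\varphi$. Letting
$\theta\to0$ gives $\varphi'\le\varphi$, and $\theta=1$ gives $\uphi\le\varphi$.
Since $\varphi_{tt}>0$, it follows that
$\uphi_t(\cdot,0)\le\varphi_t\le\uphi_t(\cdot,1)$. Integrating in $t$ bounds
$\varphi$.
\end{proof}

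\begin{lem}\label{modulus}
For every small $\delta>0$ there is $\rho>0$, independent of $\eps$, such that
$|\varphi(y,t)-\varphi(x,t)|\le C\delta$ whenever $\dist(x,y)\le\rho$.
\end{lem}

\begin{proof}
Take $\delta$ below the injectivity radius. Put $\theta=C_1\delta/\eta<1$, with
$C_1$ specified below, and $u=(1-\theta)\varphi+\theta\uphi$. Then
$\varphi-C\delta\le u\le\varphi$. Using Lemma~\ref{c0}, choose $\rho<\delta$ so
that $\delta\log(1+\delta^2/\rho^2)\ge2\sup|\varphi|$. On the set
$\{\dist(x,y)\le\delta,\ 0\le t\le1\}$ consider
\[
 \Theta(x,y,t)=u(y,t)-\varphi(x,t)-\delta\log\bigl(1+\dist(x,y)^2/\rho^2\bigr).
\]
We have $\Theta\le0$ where $\dist(x,y)=\delta$, and $\Theta\le C\delta$ where
$t=0$ or $1$. The lemma follows once we rule out an interior maximum.

Suppose $(x,y,t)$ is one. Let $\tau$ be parallel transport along the shortest
geodesic from $x$ to $y$. It is unitary because $\omega$ is K\"ahler. For
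$Y\in T_xX$ let $\sigma(s)=\dist(\exp_xsY,\exp_ys\tau Y)^2$. The first and second
variation formulas for the energy, with a parallel variation field, give
$\sigma'(0)=0$ and $\sigma''(0)\le C\sigma(0)|Y|^2$. So along the curve
$s\mapsto(\exp_xsY,\exp_ys\tau Y,t+cs)$, the logarithmic penalty has second
derivative at most $C\delta|Y|^2$ at $s=0$. Hence the real Hessian of $u$ at
$(y,t)$ in the direction $(\tau Y,c)$ exceeds that of $\varphi$ at $(x,t)$ in the
direction $(Y,c)$ by at most $C\delta|Y|^2$. Take $J$-invariant parts on $\cX$ and
use $|\tau^*\chi(y)-\chi(x)|\le C\delta$. In frames related by $\tau$ we get
\[
 H_u(y,t)\le H_\varphi(x,t)+C_1\delta I,
\]
where $C_1$ depends only on $\omega$ and $\chi$. By the choice of $\theta$,
\[
 H_\varphi(x,t)\ge(1-\theta)H_\varphi(y,t)+\theta\bigl(H_{\uphi}(y,t)-\eta I\bigr).
\]
Applying $G$ and \eqref{sub} gives $\log\eps\ge(1-\theta)\log\eps$, which is
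false.
\end{proof}

\subsection{Partial Legendre transform}

For $(x,p)\in X\times\RR$ define
\[
 \psi(x,p)=\min_{0\le t\le1}\bigl(\varphi(x,t)-pt\bigr),\qquad w=\psi-\varphi_0,
\]
and let $\cO=\{(x,p):\varphi_t(x,0)<p<\varphi_t(x,1)\}$. Outside $\cO$ the minimum
is attained at $t=0$ or $t=1$. The map $(x,t)\mapsto(x,\varphi_t)$ is a
diffeomorphism from $X\times[0,1]$ onto $\overline\cO$. There
$w=\varphi-\varphi_0-t\varphi_t$ is smooth up to the boundary, and
$-Ct\le w\le0$ by Lemma~\ref{c0}. The chain rule gives
\begin{equation}\label{leg}
\begin{gathered}
 w_p=-t,\qquad \nabla w=\nabla(\varphi-\varphi_0),\qquad
 w_{pp}=-\frac1{\varphi_{tt}},\qquad
 \nabla w_p=\frac{\nabla\varphi_t}{\varphi_{tt}},\\
 \nabla^2w=\nabla^2(\varphi-\varphi_0)
 -\frac{\nabla\varphi_t\otimes\nabla\varphi_t}{\varphi_{tt}} .
\end{gathered}
\end{equation}
In particular $S=\chi_{\varphi_0}+\ddc w$, and \eqref{Geq} becomes
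\begin{equation}\label{weq}
 F(S)+\mu w_{pp}=0\quad\text{on }\overline\cO,\qquad \mu=4\eps^{1/d}.
\end{equation}
The trace bound in Lemma~\ref{cone} gives
\begin{equation}\label{lap}
 \Delta w:=\tr\nabla^2w\ge-C .
\end{equation}

At any given point there is an orthonormal frame $e_1,\dots,e_{2n}$, with
$e_{n+i}=Je_i$, in which $DF(S)[B]=\sum_iF_iB(e_i,e_i)$ and $F_{n+i}=F_i>0$. For
every bilinear form $B$ we then have
\begin{equation}\label{Jsym}
 \sum_iF_iB(Je_i,Je_i)=\sum_iF_iB(e_i,e_i).
\end{equation}
Write $\nabla_i=\nabla_{e_i}$ and
\[
 \cL u=\sum_iF_i\nabla^2_{e_i,e_i}u+\mu u_{pp},\qquad
 \Gamma(u)=\sum_iF_i(\nabla_iu)^2+\mu u_p^2,\qquad
 \cF=1+\sum_iF_i .
\]
The operator $\cL$ acts on tensors by the same formula.

\begin{lem}\label{lin}
On $\overline\cO$ we have
\[
 \cL w\le-\eta\cF,\qquad \cL w_p=0,\qquad \cL w_{pp}\ge0,\qquad
 |\cL\nabla w|\le C(1+|\nabla w|)\cF .
\]
\end{lem}

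\begin{proof}
By \eqref{weq}, concavity and \eqref{eta},
\[
 -\cL w=F(S)+DF(S)[\chi_{\varphi_0}-S]
 \ge F(\chi_{\varphi_0}-\eta I)+\eta\sum_iF_i\ge\eta\cF .
\]
Differentiating \eqref{weq} in $p$ gives $\cL w_p=0$ and
$\cL w_{pp}=-D^2F[S_p,S_p]\ge0$. For the last inequality, differentiate
\eqref{weq} along $X$ and commute one pair of derivatives.
\end{proof}

\subsection{Real Hessian estimate}

Let $K=1+\sup_\cO|\nabla w|^2$. On $\overline\cO$ define
\begin{equation}\label{Lam}
 \Lambda=\max_{|V|=1,\ q\in\RR}
 \Bigl(\nabla^2w(V,V)+2q\nabla_Vw_p+q^2w_{pp}-q^2\Bigr).
\end{equation}
The first three terms are the Hessian of $w$ on $X\times\RR$ in the direction
$V+q\partial_p$. Since $w_{pp}<0$, we can maximise in $q$, and $\Lambda$ is the
largest eigenvalue of
\begin{equation}\label{form}
 \nabla^2w+\frac{\nabla w_p\otimes\nabla w_p}{1-w_{pp}} .
\end{equation}

\begin{prop}\label{key}
If $\eps\le\eps_0$, then $\Lambda\le CK$ on $\overline\cO$.
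\end{prop}

\begin{proof}
For a large constant $\beta$, put
\[
 Q=\frac{|\nabla w|^2}K+w_p^2\le2,\qquad \Phi=w^2-\beta w+\frac Q{16}.
\]
Constants that may depend on $\beta$ are written $C_\beta$. Since
$0\le\Phi\le C_\beta$, it suffices to prove $\Lambda\le C_\beta K$ at a maximum
point $z=(x,p)$ of $\Lambda e^\Phi$. By \eqref{leg}, the form \eqref{form} is at
most $\nabla^2(\varphi-\varphi_0)$, so $\Lambda\le C$ on $\partial\cO$. We may
therefore assume that $z\in\cO$ and $\Lambda(z)\ge K$. All computations below are
at $z$.

\medskip\noindent\textbf{Step 1: the extremal direction.}
Let $(V,q)$ attain the maximum in \eqref{Lam}. Then
\begin{equation}\label{eig}
 \nabla_V\nabla w+q\nabla w_p=\Lambda V,\qquad \nabla_Vw_p=q(1-w_{pp}).
\end{equation}
From $\nabla^2w\le\Lambda\omega$ and \eqref{lap} we get $|\nabla^2w|\le C\Lambda$.
Now \eqref{eig} gives
\begin{equation}\label{sizes}
 |\nabla^2w|+|q||\nabla w_p|\le C\Lambda,\qquad
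 q^2\le q\nabla_Vw_p\le C\Lambda .
\end{equation}
Let $(Y,Y')=\langle Y,Y'\rangle+\sqrt{-1}\langle Y,JY'\rangle$ be the Hermitian
product on $T_xX$, on which $\sqrt{-1}$ acts as $J$. Set
\begin{align*}
 E&=\sum_iF_i\Bigl(\frac{|\nabla_i\nabla w|^2}K+(\nabla_iw_p)^2\Bigr)
   +\mu\Bigl(\frac{|\nabla w_p|^2}K+w_{pp}^2\Bigr),\\
 \nu&=\sum_iF_i|(e_i,V)|^2=2\sum_iF_i\langle e_i,V\rangle^2 .
\end{align*}
Lemma~\ref{lin} and the Cauchy--Schwarz inequality give $\cL Q\ge2E-C\cF$ and
$\Gamma(Q)\le4QE$. Since $w\le0$, it follows that
\begin{equation}\label{LPhi}
 \cL\Phi\ge(\beta\eta-C)\cF+2\Gamma(w)+\frac E8,\qquad \Gamma(Q)\le8E .
\end{equation}
Pairing the first equation of \eqref{eig} with $e_i$ gives
$\Lambda^2\nu\le4(K+q^2)E$. By \eqref{sizes},
\begin{equation}\label{nu}
 \nu\le CE/\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 2: the rotation.}
Let $Z=\frac12\nabla(w^2-\beta w)=(w-\beta/2)\nabla w$, and define
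\[
 TY=(Y,Z)V-(Y,V)Z,\qquad Y\in T_xX .
\]
The map $T$ is complex linear and skew-Hermitian. By \eqref{Jsym}, \eqref{nu} and
$\Lambda\ge K$,
\begin{equation}\label{T}
 |Z|^2+|T|^2\le C_\beta K,\qquad
 \sum_iF_i|Te_i|^2\le C_\beta\bigl(\Gamma(w)+K\nu\bigr)
 \le C_\beta\bigl(\Gamma(w)+E\bigr).
\end{equation}
Extend $V$ near $x$, independently of $p$, by taking its value at $\exp_xY$ to be
the radial parallel transport of $V+TY$. At $x$ we then have $\nabla_YV=TY$ and
$\nabla^2_{Y,Y}V=0$. Keep $q$ constant. Let $N$ be the Hessian of $w$ on
$X\times\RR$, and put
\[
 W=V+q\partial_p,\qquad h=N(W,W),\qquad \zeta=\log|V|^2-\Phi+\Phi(z).
\]
Near $z$ we have $h-q^2\le\Lambda|V|^2\le\Lambda(z)e^\zeta$, with equality at $z$.
Hence
\begin{equation}\label{max}
 \cL h\le\Lambda\bigl(\cL\zeta+\Gamma(\zeta)\bigr).
\end{equation}

We estimate the right side. The map $T$ was chosen so that
\[
 \nabla_i\bigl(\log|V|^2-w^2+\beta w\bigr)
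 =2\langle Te_i,V\rangle-2\langle e_i,Z\rangle
 =-2\operatorname{Re}\bigl[(e_i,V)(Z,V)\bigr].
\]
The $p$-derivative of the same function is bounded by $C_\beta$, because
$|w_p|\le1$. Thus
\[
 \Gamma(\zeta)\le2\Gamma(Q/16)+C_\beta(K\nu+\mu)
 \le\frac E{16}+C_\beta(K\nu+\mu).
\]
Using \eqref{Jsym} again,
\[
 \cL\log|V|^2=\sum_iF_i\bigl(2|Te_i|^2-4\langle Te_i,V\rangle^2\bigr)
 =2\sum_iF_i\bigl(|Te_i|^2-|(Te_i,V)|^2\bigr)\le2|Z|^2\nu ,
\]
since the part of $Te_i$ orthogonal to $\mathbb CV$ has length at most
$|(e_i,V)||Z|$. Inserting these bounds, \eqref{LPhi} and \eqref{nu} into
\eqref{max}, we obtain
\begin{equation}\label{upper}
 \frac{\cL h}\Lambda\le-(\beta\eta-C)\cF-2\Gamma(w)-\frac E{16}
 +C_\beta\frac K\Lambda E+C_\beta\mu .
\end{equation}

\medskip\noindent\textbf{Step 3: the third order terms.}
By the product rule,
\[
 \cL h=(\cL N)(W,W)
 +\sum_iF_i\bigl[4(\nabla_iN)(W,Te_i)+2N(Te_i,Te_i)\bigr].
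\]
Let a dot denote the covariant derivative at $s=0$ along the geodesic
$s\mapsto(\exp_xsV,\,p+sq)$. Derivatives in $p$ commute with $\nabla$, so the
Ricci identities for $w$ and $w_p$ give
\begin{align*}
 (\nabla_iN)(W,Te_i)&=\dot N(e_i,Te_i)+O(|\nabla w||T|),\\
 (\cL N)(W,W)&=\sum_iF_i\ddot N(e_i,e_i)+\mu\ddot w_{pp}
 +O\bigl((|\nabla w|+|\nabla^2w|+|q||\nabla w_p|)\cF\bigr).
\end{align*}
Since $T$ commutes with $J$, \eqref{Jsym} lets us replace $N|_{TX}$ in the sums by
its $J$-invariant part $S-\chi_{\varphi_0}$. The terms containing
$\chi_{\varphi_0}$ are $O((1+|T|^2)\cF)$. By \eqref{sizes} and \eqref{T},
\begin{equation}\label{Lh}
 \cL h\ge\mu\ddot w_{pp}
 +\sum_iF_i\bigl[\ddot S(e_i,e_i)+4\dot S(e_i,Te_i)+2S(Te_i,Te_i)\bigr]
 -(C\Lambda+C_\beta K)\cF .
\end{equation}
Differentiating \eqref{weq} twice along the geodesic gives
\begin{equation}\label{twice}
 \mu\ddot w_{pp}+\sum_iF_i\ddot S(e_i,e_i)=-D^2F[\dot S,\dot S].
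\end{equation}
Now let $S_s=(S+s\dot S)(e^{sT}\cdot,e^{sT}\cdot)$. As $e^{sT}$ is unitary,
$F(S+s\dot S)=F(S_s)$. Differentiate this identity twice at $s=0$ and discard the
nonpositive term $D^2F[S_0',S_0']$ on the right. The result is
\begin{equation}\label{inv}
 D^2F[\dot S,\dot S]\le DF[S_0'']
 =\sum_iF_i\bigl[4\dot S(e_i,Te_i)+2S(Te_i,Te_i)+2S(e_i,T^2e_i)\bigr].
\end{equation}
When \eqref{twice} and \eqref{inv} are inserted into \eqref{Lh}, all the third
order terms cancel. Replacing $S$ by $\chi_{\varphi_0}+\nabla^2w$ as before, we
are left with
\[
 \cL h\ge-2\sum_iF_i\nabla^2w(e_i,T^2e_i)-(C\Lambda+C_\beta K)\cF .
\]
Finally,
\[
 |\nabla^2w(e_i,T^2e_i)|\le|T|\,|\nabla_i\nabla w|\,|Te_i|
 \le C_\beta K\Bigl(\frac{|\nabla_i\nabla w|^2}K+|Te_i|^2\Bigr),
\]
so \eqref{T} yields
\begin{equation}\label{lower}
 \frac{\cL h}\Lambda\ge-C\cF-C_\beta\frac K\Lambda\bigl(\cF+\Gamma(w)+E\bigr).
\end{equation}

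\medskip\noindent\textbf{Step 4: conclusion.}
Together, \eqref{upper} and \eqref{lower} say that
\[
 (\beta\eta-C)\cF+2\Gamma(w)+\frac E{16}
 \le C_\beta\frac K\Lambda\bigl(\cF+\Gamma(w)+E\bigr)+C_\beta\mu .
\]
Fix $\beta$ with $\beta\eta-C\ge2$. Then fix $\eps_0$ so that
$C_\beta\mu\le1\le\cF$. It follows that $\Lambda\le16C_\beta K$.
\end{proof}

\subsection{Gradient estimate}

\begin{prop}\label{grad}
If $\eps\le\eps_0$, then on $\overline\cO$
\[
 |\nabla w|+|\nabla^2w|+\frac{|\nabla w_p|^2}{1-w_{pp}}\le C .
\]
\end{prop}

\begin{proof}
Fix $p$. As a minimum of the functions $\varphi(\cdot,t)-pt$, the function
$\psi(\cdot,p)$ inherits the estimate of Lemma~\ref{modulus}. So $w(\cdot,p)$ has
a modulus of continuity $m$ on $X$ that is independent of $p$ and $\eps$.

At every $x\in X$, the function $w(\cdot,p)$ is touched from above by a smooth
function whose Hessian at $x$ is at most $C_2K\omega$, with $C_2$ uniform. If
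$(x,p)\in\cO$, take $w(\cdot,p)$ itself and use Proposition~\ref{key}. Otherwise
take $\varphi_j-jp-\varphi_0$, where $t=j$ attains the minimum defining $\psi$.
Consequently $w(\gamma(r),p)-C_2Kr^2/2$ is concave in $r$ along every unit speed
geodesic $\gamma$ of $X$.

Start $\gamma$ at a point $x$ with $(x,p)\in\cO$, in the direction of $-\nabla w$.
Concavity gives $r|\nabla w|\le m(r)+C_2Kr^2/2$ for $r>0$. Hence
\[
 r\sqrt{K-1}\le m(r)+C_2Kr^2/2 .
\]
If $K\ge2$, the choice $r=1/(C_2\sqrt K)$ gives $m(r)\ge1/(5C_2)$. So $r$ is
bounded below, and $K\le C$. By Proposition~\ref{key} the form \eqref{form} is now
bounded above. With \eqref{lap}, this bounds both of its terms.
\end{proof}

\subsection{Boundary and time Hessian estimate}

\begin{prop}\label{tt}
If $\eps\le\eps_0$, then $0<\varphi_{tt}\le C$.
\end{prop}

\begin{proof}
Consider $u=|\nabla w|-Bw+B'w_p$ on $\overline\cO$. Where $\nabla w\ne0$, we have
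$\cL|\nabla w|\ge-|\cL\nabla w|\ge-C\cF$ by Lemma~\ref{lin} and
Proposition~\ref{grad}. Fix $B$ so large that $\cL u>0$ at these points. Since
$w\ge-Ct$ and $w_p=-t$, we can then fix $B'$ so that $u\le|\nabla w|-\sqrt K\,t$.
Thus $u\le0$ where $t=1$, and also where $\nabla w=0$, which includes the boundary
$t=0$. So $u$ has no positive maximum, and
\[
 |\nabla(\varphi-\varphi_0)|=|\nabla w|\le B't .
\]
Dividing by $t$ gives $|\nabla\varphi_t|\le C$ at $t=0$. The same argument for the
reversed path gives this bound at $t=1$.

At $t=j$ we therefore have $A=\chi_{\varphi_j}$ and $|b|\le C$. Either
$a\le|b|^2/\eta$, or $S\ge\chi_{\varphi_j}-\eta I$. In the second case
$F(S)\ge\eta$, and $a\le1/\eta$ by \eqref{Geq}. So $\varphi_{tt}\le C$ on the
boundary. Since $\cL w_{pp}\ge0$, the function $w_{pp}=-1/\varphi_{tt}$ attains
its maximum on $\partial\cO$, and the bound holds everywhere.
\end{proof}

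\begin{prop}\label{full}
If $\eps\le\eps_0$, then $\|\varphi\|_{C^2(\overline\cX)}\le C$ and $|S|\le C$.
\end{prop}

\begin{proof}
By \eqref{leg} and Propositions~\ref{grad} and~\ref{tt},
\[
 \frac{|\nabla\varphi_t|^2}{\varphi_{tt}}=\varphi_{tt}|\nabla w_p|^2
 \le C(1+\varphi_{tt})\le C .
\]
This bounds $\nabla\varphi_t$. Then \eqref{leg} and Proposition~\ref{grad} bound
$\nabla\varphi$, $\nabla^2\varphi$ and $S$. The remaining bounds are
Lemma~\ref{c0} and Proposition~\ref{tt}.
\end{proof}

\section{Existence of $\eps$-geodesics}\label{s:ex}

\begin{prop}\label{exist}
There is $\eps_0>0$ such that \eqref{epsgeo} has a smooth solution for every
$0<\eps\le\eps_0$.
\end{prop}

\begin{proof}
Choose $k$ so large that $kI$ satisfies \eqref{eta} in place of
$\chi_{\varphi_j}$. For $s\in[0,1]$, consider \eqref{epsgeo} with background form
$(1-s)k\omega+s\chi$ and endpoints $s\varphi_0,s\varphi_1$. The endpoint forms are
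$(1-s)k\omega+s\chi_{\varphi_j}$, and by concavity they satisfy \eqref{eta} with
the same $\eta$. So Proposition~\ref{full} holds with $\eps_0$ and $C$ independent
of $s$. Fix $\eps\le\eps_0$. For $s=0$ a solution is
$2\eps^{1/d}F(kI)^{-1}t(t-1)$.

We work on $X\times[0,1]$, where \eqref{Geq} is elliptic and concave in the real
Hessian by Lemma~\ref{schur}. Its linearisation has no zeroth order term, so the
implicit function theorem and Schauder theory show that the set of solvable $s$
is open. Since $a$ and $S$ are bounded and $aF(S)=\eps^{1/d}$, both $a$ and $F(S)$
are at least $\eps^{1/d}/C$. Thus $H_\varphi$ stays in a compact subset of $\cD$
that is independent of $s$, and the equation is uniformly elliptic. For a smooth,
concave, uniformly elliptic equation with smooth Dirichlet data, a $C^2$ bound
implies a $C^{2,\alpha}$ bound up to the boundary for some $\alpha>0$. This is the
Evans--Krylov theorem with Krylov's boundary estimate
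(\cite{Kry1}, \cite[\S17.4, \S17.8]{GT}). Schauder estimates then bound all higher
derivatives. So the set of solvable $s$ is also closed, and it contains $s=1$.
\end{proof}

\section{Approximation of the geodesic by $\eps$-geodesics}\label{s:lim}

\begin{prop}\label{limit}
As $\eps\to0$, the $\eps$-geodesics $\varphi_\eps$ converge to a function
$\varphi\in C^{1,1}(\overline\cX)$ in $C^{1,\alpha}(\overline\cX)$ for every
$\alpha\in(0,1)$. Almost everywhere, $H_\varphi\in\partial\cD$.
\end{prop}

\begin{proof}
The family is monotone in $\eps$ by Lemma~\ref{c0} and bounded in $C^2$ by
Proposition~\ref{full}. The first assertion follows from the Arzel\`a--Ascoli
theorem.

At almost every $z\in\cX$, the function $\varphi$ has a second order Taylor
polynomial $\Pi$. Use holomorphic coordinates $\xi$ that are centred and unitary
at $z$. For $\kappa>0$, the function $\varphi-\Pi-\kappa|\xi|^2$ has a strict
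local maximum at $z$, and $\varphi-\Pi+\kappa|\xi|^2$ has a strict local minimum
there. By uniform convergence, the same expressions with $\varphi_\eps$ in place
of $\varphi$ have a local maximum at some $z_\eps^+\to z$ and a local minimum at
some $z_\eps^-\to z$, respectively. For small $\eps$ we get
\[
 H_{\varphi_\eps}(z_\eps^+)\le H_\varphi(z)+2\kappa I,\qquad
 H_{\varphi_\eps}(z_\eps^-)\ge H_\varphi(z)-2\kappa I .
\]
The first inequality shows that $H_\varphi(z)+2\kappa I\in\cD$ for all $\kappa>0$,
so $H_\varphi(z)\in\overline{\cD}$. If $H_\varphi(z)$ were in $\cD$, then for small
$\kappa$ the second would give
$\frac1d\log\eps\ge G(H_\varphi(z)-2\kappa I)>-\infty$ for all small $\eps$, which
is absurd.
\end{proof}

\section{Uniqueness of the geodesic}\label{s:un}

We use Bony's maximum principle \cite{Bon} in the following form. Suppose that a
function of class $W^{2,r}_{\rm loc}$ on an open subset of $\RR^m$, with $r>m$,
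has a local maximum at $z$. Then for each $\kappa>0$, its Hessian is at most
$\kappa I$ on a subset of positive measure of every neighbourhood of $z$.

\begin{prop}\label{unique}
Let $u,v\in C(\overline\cX)\cap W^{2,r}_{\rm loc}(\cX)$, with $r>2n+2$, have
boundary values $\varphi_0,\varphi_1$. If $H_u,H_v\in\partial\cD$ almost
everywhere, then $u=v$.
\end{prop}

\begin{proof}
For $0<\theta<1$ let $u_\theta=(1-\theta)u+\theta\uphi$. Since $\cD$ is open and
convex, \eqref{sub} gives
\[
 H_{u_\theta}-\theta\eta I=(1-\theta)H_u+\theta(H_{\uphi}-\eta I)\in\cD
 \quad\text{almost everywhere}.
\]
If $u_\theta-v$ had an interior maximum, Bony's principle would give
$H_v\ge H_{u_\theta}-\theta\eta I$ on a set of positive measure. On that set
$H_v\in\cD$, contrary to the hypothesis. Hence $u_\theta\le v$, and $u\le v$ in
the limit $\theta\to0$. By symmetry $u=v$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:pf}

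\begin{proof}[Proof of Theorem~\ref{main}]
In part (1), existence is Proposition~\ref{exist} and the uniform bound is
Proposition~\ref{full}. Uniqueness and monotonicity follow from Lemma~\ref{c0}.

For part (2), Lemma~\ref{schur} shows that $H_\varphi\in\overline{\cD}$ and
\eqref{geo} hold together exactly when $H_\varphi\in\partial\cD$. So the limit in
Proposition~\ref{limit}, which is $S^1$-invariant and has the prescribed boundary
values, is a geodesic of the required kind. By Proposition~\ref{unique} it is the
only one.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFS} D.~Azagra, J.~Ferrera and B.~Sanz, Viscosity solutions to second
order partial differential equations on Riemannian manifolds, \emph{J.
Differential Equations} 245 (2008), 307--336.

\bibitem{Bon} J.-M.~Bony, Principe du maximum dans les espaces de Sobolev,
\emph{C. R. Acad. Sci. Paris S\'er. A-B} 265 (1967), A333--A336.

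\bibitem{CNS} L.~Caffarelli, L.~Nirenberg and J.~Spruck, The Dirichlet problem for
nonlinear second order elliptic equations, III, \emph{Acta Math.} 155 (1985),
261--301.

\bibitem{CGN} G.~Chen, K.~Ghosh and S.~Nie, Geodesics for generalised
Monge--Amp\`ere equations, arXiv:2609.07530.

\bibitem{Chen} X.~Chen, The space of K\"ahler metrics, \emph{J. Differential
Geom.} 56 (2000), 189--234.

\bibitem{CL} J.~Chu and Y.~Liu, Alternative proof of the gradient estimate for
complex Hessian equations, arXiv:2609.33091.

\bibitem{CM} J.~Chu and N.~McCleerey, Fully non-linear degenerate elliptic
equations in complex geometry, \emph{J. Funct. Anal.} 281 (2021), 109176.

\bibitem{CTW} J.~Chu, V.~Tosatti and B.~Weinkove, On the $C^{1,1}$ regularity of
geodesics in the space of K\"ahler metrics, \emph{Ann. PDE} 3 (2017), Paper 15.

\bibitem{DL} T.~Darvas and L.~Lempert, Weak geodesics in the space of K\"ahler
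metrics, \emph{Math. Res. Lett.} 19 (2012), 1127--1135.

\bibitem{DK} S.~Dinew and S.~Ko\l odziej, Liouville and Calabi--Yau type theorems
for complex Hessian equations, \emph{Amer. J. Math.} 139 (2017), 403--415.

\bibitem{Don} S.~K.~Donaldson, Symmetric spaces, K\"ahler geometry and Hamiltonian
dynamics, \emph{Amer. Math. Soc. Transl. Ser. 2} 196 (1999), 13--33.

\bibitem{FM} H.~Fang and B.~Ma, Ideal G{\aa}rding polynomials, arXiv:2607.16832.

\bibitem{GMYZ} Z.~Gao, X.-N.~Ma, B.~Yu and D.~Zhang, $C^{1,1}$ regularity global
estimates for homogeneous complex Hessian equations on punctured domains,
arXiv:2609.14692.

\bibitem{GJWX} K.~Ghosh, X.~Jin, Z.~Wang and Y.~Xu, Geodesics for generalised
complex Hessian equations, arXiv:2611.25768.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GS} B.~Guo and J.~Song, Stability and gradient estimates for fully
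nonlinear elliptic equations on Hermitian manifolds, arXiv:2609.39726.

\bibitem{HMW} Z.~Hou, X.-N.~Ma and D.~Wu, A second order estimate for complex
Hessian equations on a compact K\"ahler manifold, \emph{Math. Res. Lett.} 17
(2010), 547--561.

\bibitem{HZZ} L.~Huang, J.~Zhang and X.~Zhang, A second-order estimate linear in
the gradient for complex Hessian equations, arXiv:2611.11176.

\bibitem{ITW} N.~Ivochkina, N.~S.~Trudinger and X.-J.~Wang, The Dirichlet problem
for degenerate Hessian equations, \emph{Comm. Partial Differential Equations} 29
(2004), 219--235.

\bibitem{Jin} X.~Jin, The space of $k$-positive potentials, arXiv:2611.28679.

\bibitem{Kry1} N.~V.~Krylov, Boundedly nonhomogeneous elliptic and parabolic
equations in a domain, \emph{Math. USSR-Izv.} 22 (1984), 67--97.

\bibitem{Kry2} N.~V.~Krylov, Quasiderivatives and interior smoothness of harmonic
functions associated with degenerate diffusion processes, \emph{Electron. J.
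Probab.} 9 (2004), 615--633.

\bibitem{Lin} C.-M.~Lin, On the convexity of general inverse $\sigma_k$ equations,
\emph{J. Funct. Anal.} 285 (2023), 110038.

\bibitem{Mab} T.~Mabuchi, Some symplectic geometry on compact K\"ahler manifolds,
I, \emph{Osaka J. Math.} 24 (1987), 227--252.

\bibitem{Sem} S.~Semmes, Complex Monge--Amp\`ere and symplectic manifolds,
\emph{Amer. J. Math.} 114 (1992), 495--550.

\bibitem{Sze} G.~Sz\'ekelyhidi, Fully non-linear elliptic equations on compact
Hermitian manifolds, \emph{J. Differential Geom.} 109 (2018), 337--378.

\end{thebibliography}

\end{document}
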